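\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\W{\mathcal{W}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\1{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Exact simulation and unbiased estimation of stochastic differential equations:
the optimal dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithms, how many evaluations of the coefficients are needed to
simulate a $d$-dimensional elliptic diffusion without bias. For suitably normalized
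coefficients that are Lipschitz in space and $\alpha$-H\"older in time, $\alpha\le 1/2$,
an unbiased estimator with bounded variance costs $d^{1/(1+2\alpha)}$ evaluations and an
exact sample costs $d^{1/(1+\alpha)}$. In the standard case $\alpha=1/2$ these orders are
$d^{1/2}$ and $d^{2/3}$. Without drift, the first cost becomes polylogarithmic while the
second is unchanged. Exact simulation is therefore strictly harder than unbiased estimation.
\end{abstract}

\section{Introduction}

Let $W$ be a Brownian motion in $\R^d$ and let $X$ solve the stochastic differential
equation (SDE)
\begin{equation}\label{eq:sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=0,\qquad t\in[0,1].
\end{equation}
The coefficients are bounded, uniformly elliptic, Lipschitz in space and $\alpha$-H\"older
in time, and they are known only through point evaluations. There are two ways to compute
$\E[g(X_1)]$ without discretization error. An \emph{unbiased estimator} is a random pair
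$(Y,\W)$, where the weight $\W$ may be negative, such that
\begin{equation}\label{eq:unbiased}
\E[\W g(Y)]=\E[g(X_1)]\qquad\text{for every bounded measurable } g .
\end{equation}
An \emph{exact sampler} achieves \eqref{eq:unbiased} with $\W=1$. Monte Carlo methods are
chosen because $d$ is large, so one wants to know how the two costs grow with $d$, and
whether negative weights bring a real advantage.

Unbiased estimators were obtained by randomizing a multilevel scheme in \cite{RG}, and by
randomizing a parametrix or regime switching expansion in \cite{BK,HTT}. Doumbia, Oudjane
and Warin \cite{DOW} obtained a finite variance for general multidimensional coefficients
by making short switching times more frequent. The same idea was found independently in
\cite{AK}. In these works the dimension is fixed.

Exact simulation goes back to \cite{BR} in dimension one. The first generic
multidimensional sampler \cite{BZ} has infinite expected cost. Blanchet, Jin and Liu
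\cite{BJL} recently reached a finite expected cost for $C^1_b$ coefficients, with an optimal
dependence on the horizon. Their cost is exponential in the dimension, since their rejection
constant contains a factor $(4/3)^{d/2}$. Rejection methods with sublinear dependence on $d$
are given in \cite{CCRZ} for the underdamped Langevin equation, but they leave a small
positive error. Unbiased estimation is commonly seen as a relaxation of exact simulation
\cite{Glynn}, and there is no generic way to make an estimator nonnegative \cite{JT}. On the
other hand, exact and approximate sampling of Lipschitz tilts of a Gaussian law have the same
cost \cite{VN}. We know of no earlier result that separates the two tasks for diffusions, or
that gives the optimal dependence on $d$ for either of them.

In this paper we solve both problems under Assumption~\ref{ass:main} below. Up to powers of
$\log d$, the smallest expected number of evaluations of $(b,\sigma)$ is as follows.
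\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & unbiased estimation & exact simulation\\ \hline
general $b$ and $\sigma$, or $\sigma=I$ & $d^{1/(1+2\alpha)}$ & $d^{1/(1+\alpha)}$\\ \hline
$b=0$ & $1$ & $d^{1/(1+\alpha)}$\\ \hline
\end{tabular}
\end{center}
The lower bounds hold for all adaptive randomized algorithms. Informally, $n$ evaluations
can miss a perturbation of the drift of size $\sqrt d\,n^{-\alpha}$. An estimator can rely
on cancellations between the missed pieces, which gain a factor $n^{-1/2}$. An exact sampler
must also be correct in the unlikely case where all the pieces point away from its output.
This divides the density at the output by $\exp(c\,d\,n^{-\alpha})$.

The main work is the upper bound for exact simulation. We start from a variant of the
switching representation of \cite{HTT,DOW} and absorb the bounded part of its weights into
the dynamics, much as in \cite{CCRZ}. A large weight is caused by an atypical Gaussian
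increment. We remove this increment from the path and spread it over the later steps, which
gives a much more likely path with the same endpoint. The large weight is then charged to
the new path. This is a discrete form of the coupling by change of measure used for Harnack
inequalities \cite{ATW,Wang}. What remains is exponentially small in $d$, and it is removed
by a Bernoulli factory that is almost never called.

\section{Notations and main results}

We fix $\alpha\in(0,1/2]$ and $L\ge2$. Constants $c,C>0$ depend only on $\alpha$ and $L$ and
may change from line to line. ``Large'' means larger than such a constant. We write $|x|$
for the Euclidean norm, $A:B=\tr(AB^\top)$, $\|A\|$ for the Frobenius norm and
$a=\sigma\sigma^\top$. The centered Gaussian density with covariance $A$ is $\varphi_A$, and
$\varphi=\varphi_I$. The generator of \eqref{eq:sde} is $\mathcal L$ and its transition
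density is $p(t,x;s,z)$.

For $k\ge d$, let $\cC_d(k)$ be the set of coefficients on $[0,1]\times\R^d$ such that
\begin{gather}
|b|\le L\sqrt k,\qquad \|\sigma\|_{\rm op}\le L,\qquad \|\sigma^{-1}\|_{\rm op}\le L,\notag\\
\frac{|b(t,x)-b(s,y)|}{\sqrt k}+\|\sigma(t,x)-\sigma(s,y)\|
\le L\Big(\frac{|x-y|}{\sqrt k}+|t-s|^\alpha\Big).\label{eq:class}
\end{gather}

\begin{ass}\label{ass:main}
The pair $(b,\sigma)$ belongs to $\cC_d:=\cC_d(d)$.
\end{ass}

The process $X/\sqrt d$ has size of order one. It solves an equation with drift
$b(t,\sqrt d\,\cdot)/\sqrt d$ and diffusion $\sigma(t,\sqrt d\,\cdot)$, driven by $W/\sqrt d$,
and \eqref{eq:class} is the usual Lipschitz and H\"older condition on these coefficients.
Every coordinate of $b$ may be of order one, as may its Lipschitz constant. The classes with
$k>d$ are used only in the proofs.

A \emph{query} returns $(b,\sigma)(t,x)$ at a point chosen as a measurable function of a
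random seed and of the previous answers. The \emph{cost} of an algorithm is its expected
number of queries, maximized over the class under consideration.

\begin{thm}[Exact simulation]\label{thm:exact}
For $d\ge2$ there is an exact sampler on $\cC_d$ of cost at most
$C\,d^{1/(1+\alpha)}\log^9 d$. For large $d$, every exact sampler on $\cC_d$ has cost at least
$c\,d^{1/(1+\alpha)}$. The lower bound holds on each of the subclasses $\{\sigma=I\}$ and
$\{b=0\}$.
\end{thm}

\begin{thm}[Unbiased estimation]\label{thm:unbiased}
Let $d$ be large. There is an unbiased estimator on $\cC_d$ with $\E[(\W-1)^2]\le C/d$ and
cost at most $C\,d^{1/(1+2\alpha)}\log^6d$. On the subclass $\{b=0\}$ the cost can be reduced
to $C\log^{3/\alpha}d$. Every unbiased estimator with $\E[\W^2]\le2$ has cost at least
$c\,d^{1/(1+2\alpha)}$, already on the subclass $\{\sigma=I\}$.
\end{thm}

\begin{rem}\label{rem:main}
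\begin{enumerate}
\item The variable $Y$ of Theorem~\ref{thm:unbiased} is within total variation distance
$C/\sqrt d$ of $X_1$. So exact simulation is also strictly harder than approximate simulation.
\item Cutting time into short intervals and rescaling as in \eqref{eq:rescale} gives exact
samplers of polynomial cost whenever the ellipticity is fixed and the other constants are
polynomial in $d$. This covers the class of \cite{BJL}. For example, let $\alpha=1/2$ and
multiply the right side of \eqref{eq:class} by $\sqrt d$ for $\sigma$ only. Then $d$ intervals
give the cost $Cd^{5/3}\log^9d$. We do not claim that these rescaled bounds are optimal.
\item Between queries, the algorithms only draw Gaussian and uniform variables, evaluate
elementary functions, and multiply, invert and take determinants of matrices of size at most
$2d$. The constants have not been optimized.
\end{enumerate}
\end{rem}

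A \emph{sampler} for a signed measure $\mu$ returns $(Y,\W)$ with $\E[\W f(Y)]=\mu(f)$ for all
bounded measurable $f$. A \emph{pointwise estimator} of a function returns, for a given $z$,
a random variable whose mean is the value at $z$. If $\mu_1,\mu_2$ have samplers with weights
bounded by $B_1,B_2$, then $\mu_1+\mu_2$ has one with weights bounded by $B_1+B_2$: choose the
$i$-th sampler with probability proportional to $B_i$.

A polynomial of degree at most two on $\R^{2d}$ can be written
$P(\zeta)=c_0+v\cdot\zeta+A:H(\zeta)$, with $A$ symmetric and $H(\zeta)=\zeta\zeta^\top-I$.
Put $\hat v=v/|v|$ and $\hat A=A/\|A\|$, with $0/0=0$. The \emph{gauge} of $P$ is
$Q_P(\zeta)=|\hat A:H(\zeta)|+|\hat A\zeta|^2+(\hat v\cdot\zeta)^2$. It satisfies
\begin{equation}\label{eq:gauge}
|P|\le|c_0|+|v|\sqrt{Q_P}+\|A\|\,Q_P .
\end{equation}

\begin{lem}\label{lem:gauss}
Let $B^1=\hat A/4$, $B^2=-\hat A/4$ and $B^3=(\hat A^2+\hat v\hat v^\top)/4$. Let $q_P$ be the
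density of $(I-B^j)^{-1}\xi$, where $\xi$ is standard Gaussian and $j$ is independent and
uniform on $\{1,2,3\}$. Then $\|B^j\|\le1/2$, $|B^j\zeta|^2\le Q_P(\zeta)$ and
$q_P\ge\frac19e^{Q_P/16}\varphi$. In particular $\E[e^{Q_P(\xi)/16}]\le9$.
\end{lem}

\begin{proof}
The first two bounds are immediate. The logarithm of the ratio of the $j$-th component of
$q_P$ to $\varphi$ is $\log\det(I-B^j)+\zeta\cdot B^j\zeta-\frac12|B^j\zeta|^2$, and
$\log\det(I-B^j)\ge-\tr B^j-\frac14$. For one $j\in\{1,2\}$ this logarithm is at least
$\frac14|\hat A:H|-\frac1{32}|\hat A\zeta|^2-1$. For $j=3$ it is at least
$\frac3{16}(|\hat A\zeta|^2+(\hat v\cdot\zeta)^2)-1$. The mean of these two quantities is at
least $Q_P/16-1$, and $3e\le9$.
\end{proof}

\section{Probabilistic representation on a random mesh}\label{sec:rep}

In Sections \ref{sec:rep} to \ref{sec:positive}, $k\ge d$ is large, $(b,\sigma)\in\cC_d(k)$, and
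the starting point $x_0$ is arbitrary. We write $u(t,x)=\int p(t,x;1,z)g(z)\,dz$ and
\[
\kappa=\alpha/\log k,\qquad \tau_*=k^{-10/\alpha},\qquad t_*=1-\tau_* .
\]
The steps are bounded by $h(\tau)=\min(\tau/2,\eta(\tau))$, with one of three choices of $\eta$:
\begin{equation}\label{eq:caps}
\text{(a)}\ \ (k\log^6k)^{-\frac1{1+2\alpha}},\qquad
\text{(b)}\ \ (\log k)^{-\frac3\alpha}\ \text{ if } b=0,\qquad
\text{(c)}\ \ \Big(\frac{\tau}{k\log^6k}\Big)^{\frac1{1+\alpha}} .
\end{equation}

Let $t_0=0$, $\tau_i=t_*-t_i$, $h_i=h(\tau_i)$ and $t_{i+1}=t_i+s_i$. With probability $1/2$,
step $i$ is \emph{closing} and $s_i=h_i$. Otherwise it is a \emph{switch}, and $s_i$ has density
$\kappa s^{\kappa-1}h_i^{-\kappa}$ on $(0,h_i)$. As in \cite{DOW}, short switches are frequent.
Note that $\tau_i/2\le\tau_{i+1}$ and $h_i/2\le h_{i+1}\le h_i$. We stop after the $n$-th
closing step, where $n=\lceil C/\eta(1)\rceil\le k$. By counting closing steps in each dyadic
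range of $\tau$, we can choose $C$ so that the final index $N$ always satisfies
$0<\tau_N\le\tau_*$. We have $\E[N]=2n$. A \emph{block} consists of a closing step and the
run of switches, possibly empty, just before it.

Let $\zeta_i=(Z_i,\tilde Z_i)\in\R^{2d}$ be standard Gaussian vectors, independent of each other
and of the mesh, and call their joint law with the mesh $\P$. The \emph{Euler path} is
\[
x_{i+1}=x_i+b_is_i+\sqrt{s_i}\,\sigma_iZ_i,\qquad (b_i,\sigma_i,a_i)=(b,\sigma,a)(t_i,x_i).
\]
If $i$ is the first step of a block, put $M_i=0$. Otherwise, for $\zeta=(Z,\tilde Z)$, put
\begin{align*}
M_i(\zeta)&=\lambda_i\Big[\sqrt{s_i}\,\sigma_i^{-1}(b_i-b_{i-1})\cdot(Z-\tilde Z)
+\tfrac12\sigma_i^{-1}(a_i-a_{i-1})\sigma_i^{-\top}:(ZZ^\top-\tilde Z\tilde Z^\top)\Big],\\
\lambda_i&=\frac2\kappa\,\frac{h_{i-1}}{h_i}\Big(\frac{h_{i-1}}{s_{i-1}}\Big)^{\kappa}.
\end{align*}
Let $\theta_i=M_i(\zeta_i)$ and $\beta_i=\frac{s_i}{h_i}\big(1-\frac12(\frac{s_i}{h_i})^\kappa\big)\in[0,1]$.
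The weight of the path is
\begin{equation}\label{eq:Phi}
\Phi(\theta)=\prod_{\text{blocks }\{j,\dots,i\}}
\Big(1+2\sum_{l=j}^{i-1}\beta_l\,\theta_{l+1}\cdots\theta_i\Big).
\end{equation}
With $y_{-1}=0$ and $y_i=\beta_i+y_{i-1}\theta_i$, the factor of the block closed at step $i$
equals $1+2y_{i-1}\theta_i$.

Put $\Lambda_i=1+|Z_i|/\sqrt k$. Since $\alpha\le1/2$, \eqref{eq:class} gives
\begin{equation}\label{eq:incr}
k^{-1/2}|b_i-b_{i-1}|+\|a_i-a_{i-1}\|\le Cs_{i-1}^\alpha\Lambda_{i-1}.
\end{equation}
Write $M_i(\zeta)=v_i\cdot\zeta+A_i:H(\zeta)$, where $\tr A_i=0$. As $\kappa\le\alpha$, we get
\begin{equation}\label{eq:size}
|v_i|\le C\log k\,\sqrt{ks_i}\,h_i^\alpha\Lambda_{i-1},\qquad
\|A_i\|\le C\log k\;h_i^\alpha\Lambda_{i-1}.
\end{equation}
In each case of \eqref{eq:caps} this implies
\begin{equation}\label{eq:small}
|v_i|+\|A_i\|\le C\Lambda_{i-1}/\log^2k .
\end{equation}
Condition on the mesh and on the previous blocks. By \eqref{eq:gauge}, \eqref{eq:small} and
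Lemma~\ref{lem:gauss}, we have $\|y_i\Lambda_i\|_{L^4}\le C+\frac12\|y_{i-1}\Lambda_{i-1}\|_{L^4}$
within a block, and $y_j=\beta_j$ at its first step. Hence the conditional norms satisfy
\begin{equation}\label{eq:moment}
\|y_i\Lambda_i\|_{L^4}+\|y_{i-1}\theta_i\|_{L^4}\le C .
\end{equation}
In particular $\Phi(\theta)$ is integrable.

\begin{prop}\label{prop:rep}
For every bounded measurable $g$, $\ u(0,x_0)=\E[\Phi(\theta)\,u(t_N,x_N)]$.
\end{prop}

\begin{proof}
Both sides are finite measures applied to $g$, so we may take $g$ continuous. Then $u$ is
$C^{1,2}$ with bounded derivatives on $[0,t_*]\times\R^d$ and $\partial_tu+\mathcal Lu=0$
\cite[Chapters 1 and 9]{Friedman}. Fix a step $i$ and condition on the past. Let $\mathcal L_i$
be the generator frozen at $(t_i,x_i)$, let $\Delta_i=\mathcal L-\mathcal L_i$, and let
$Y_s=(t_i+s,\,x_i+b_is+\sqrt s\,\sigma_iZ)$. It\^o's formula gives
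\begin{equation}\label{eq:ito}
u(t_i,x_i)=\E[u(Y_r)]+\int_0^r\E[\Delta_iu(Y_s)]\,ds .
\end{equation}
To a constant coefficient operator $\mathcal D=v\cdot\nabla+\frac12A:\nabla^2$ associate the weight
\[
\mathcal D^{(s)}=s^{-1/2}\sigma_i^{-1}v\cdot(Z-\tilde Z)
+(2s)^{-1}\sigma_i^{-1}A\sigma_i^{-\top}:(ZZ^\top-\tilde Z\tilde Z^\top).
\]
Write \eqref{eq:ito} between the times $\epsilon$ and $h_i$, for an arbitrary starting point
and the same frozen coefficients. Apply $\mathcal D$ to the starting point, at $x_i$. Gaussian
integration by parts and the limit $\epsilon\to0$ give
\begin{equation}\label{eq:deriv}
\mathcal Du(t_i,x_i)=\E[\mathcal D^{(h_i)}u(Y_{h_i})]
+\int_0^{h_i}\E[\mathcal D^{(s)}\Delta_iu(Y_s)]\,ds .
\end{equation}
The limit is justified because the integrand is $O(s^{\alpha-1})$. These two identities are
those of \cite[Lemma 3.1]{DOW}.

Average \eqref{eq:ito} over $r=s_i$, using $\P(s_i>s)=1-\frac12(s/h_i)^\kappa$ for $s<h_i$. Add
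\eqref{eq:deriv} for the operator $\mathcal D_i$, defined as $0$ at the first step of a block
and otherwise as $h_i\lambda_iy_{i-1}\Delta_{i-1}$, frozen at $(t_i,x_i)$. Its weight is
$\mathcal D_i^{(s_i)}=(h_i/s_i)y_{i-1}\theta_i$. Writing the time integrals as expectations over a
switch, we obtain
\[
(u+\mathcal D_iu)(t_i,x_i)=\E\big[\1_{\rm closing}(1+2y_{i-1}\theta_i)\,u(t_{i+1},x_{i+1})
+\1_{\rm switch}(u+\mathcal D_{i+1}u)(t_{i+1},x_{i+1})\big].
\]
Iterate this identity within a block. After $l$ switches the remainder is $O(2^{-l})$, by
\eqref{eq:incr} and \eqref{eq:moment}. This proves the formula for one block, and we apply it
$n$ times.
\end{proof}

\section{Variance analysis and the unbiased estimator}

Let $\bar\theta_i$ be the projection of $\theta_i$ on $[-\frac18,\frac18]$. On the cube
$[-\frac18,\frac18]^N$ each factor of \eqref{eq:Phi} lies in $[\frac57,\frac97]$, and its partial
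derivatives are bounded by $\frac{16}7$. Writing $\partial_S=\prod_{i\in S}\partial_i$, we
therefore have, on this cube,
\begin{equation}\label{eq:cube}
0<\Phi\le(9/7)^n,\qquad |\partial_S\Phi|\le4^{|S|}\Phi .
\end{equation}
The measure $\Q=\Phi(\bar\theta)\,\P$ is a probability, and it can be simulated with one query
per step. Indeed, a factor of $\Phi(\bar\theta)$ has the form $1+\bar\omega(\zeta_i)$, where $i$
is the closing step and $\bar\omega$ is a function known from the past. It changes sign when
$Z_i$ and $\tilde Z_i$ are exchanged. So it suffices to draw a Gaussian $\zeta_i$ and to
exchange its two halves with probability $(1-\bar\omega(\zeta_i))/2$.

The short interval $[t_N,1]$ is handled by the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem:last}
Let $k$ be large and $(b,\sigma)\in\cC_d(k')$ with $d\le k'\le k$. Let
$\tau=1-t\in[\tau_*,2\tau_*]$ and $\gamma(z)=\varphi_{\tau a(t,x)}(z-x)$. Then
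$p(t,x;1,\cdot)=p^\circ+p^\bullet$, and the following algorithms have cost at most $C$.
\begin{enumerate}
\item $p^\circ$ vanishes outside the ball $|z-x|^2\le2k^3\tau$. In this ball it has a pointwise
estimator with values between $(1-3/k)\gamma(z)$ and $(1+3/k)\gamma(z)$. Hence it has a sampler
with weights in $[0,1+3/k]$.
\item $p^\bullet$ has a sampler with weights bounded by $e^{-5k}$, and a pointwise estimator
bounded by $k^{Cd}e^{-5k}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:unbiased}]
Take $k=d$ and choice (a) or (b) in \eqref{eq:caps}. Simulate $\Q$ and give the path the weight
$\Phi(\theta)/\Phi(\bar\theta)$. Finish with the sampler of $p^\circ+p^\bullet$, whose weights are
bounded by $1+4/k$. The cost is at most $Cn$, and Proposition~\ref{prop:rep} gives
\eqref{eq:unbiased}.

Let $1+\omega$ and $1+\bar\omega$ be the factors of a block of length $l$ in $\Phi(\theta)$ and
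$\Phi(\bar\theta)$. Under $\P$, condition on the mesh and on the previous blocks. Both $\omega$
and $\bar\omega$ are centered. We have $\P(\Lambda_{i-1}>4)\le e^{-2k}$, so \eqref{eq:small} and
Lemma~\ref{lem:gauss} give $\P(\theta_i\ne\bar\theta_i)\le k^{-10}$. By \eqref{eq:moment} and
the Cauchy--Schwarz inequality,
\[
\E\Big[\frac{(1+\omega)^2}{1+\bar\omega}\Big]
=1+\E\Big[\frac{(\omega-\bar\omega)^2}{1+\bar\omega}\Big]\le1+Clk^{-5}.
\]
Thus $\E_\Q[\Phi(\theta)^2/\Phi(\bar\theta)^2]\le\E[\exp(CNk^{-5})]\le1+C/k$, because $N$ is a
sum of $n\le k$ independent geometric variables. Hence $\E[\W^2]\le1+C/d$, while $\E[\W]=1$.
\end{proof}

\section{Removing the negative weights}\label{sec:positive}

From now on we use choice (c) in \eqref{eq:caps}, so that $n\le C(k\log^6k)^{1/(1+\alpha)}$.

\begin{prop}\label{prop:main}
There are measures $\mu^\circ\ge0$ and $\mu^\bullet$ on $[1-2\tau_*,1-\tau_*]\times\R^d$ such
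that $u(0,x_0)=\mu^\circ(u)+\mu^\bullet(u)$ for every bounded measurable $g$, with the following
properties.
\begin{enumerate}
\item $\mu^\circ$ is carried by $\{|x-x_0|\le C\sqrt k\}$ and has a sampler with weights in
$[0,\frac54]$.
\item $\mu^\bullet$ has a sampler with weights bounded by $e^{-5k}$.
\end{enumerate}
Both samplers have cost at most $Cn$.
\end{prop}

\begin{proof}
We build two Euler paths on the same mesh. A path $x'$ carries the unclipped weights, and a path
$x$ is obtained from it by spreading out its atypical increments. Quantities attached to $x'$
are primed.

\medskip\noindent\emph{1. The path $x'$.}
Since $\Phi$ is affine in each variable,
\[
\Phi(\theta)=\sum_{S\subset\{0,\dots,N-1\}}\partial_S\Phi(\bar\theta)\prod_{i\in S}(\theta_i-\bar\theta_i).
\]
We estimate this sum by importance sampling. Draw the mesh. Put each index in $S$ independently
with probability $1/k$, and draw independent uniform labels $j_i\in\{1,2,3\}$ and standard
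Gaussian vectors $\xi_i=(\Xi_i,\tilde\Xi_i)$. Call this law $\mathbf P$. A quantity is
\emph{predictable} at step $i$ if it is determined by the mesh, $S$, the labels and
$\xi_0,\dots,\xi_{i-1}$.

Let $x'$ be the Euler path driven by
\[
\zeta_i'=\xi_i\quad(i\notin S),\qquad \zeta_i'=(I-B^{j_i})^{-1}\xi_i\quad(i\in S),
\]
where the matrices $B^j$ are those of Lemma~\ref{lem:gauss} for the polynomial $M_i'$. Put
\[
V=\Big(1-\frac1k\Big)^{|S|-N}\partial_S\Phi(\bar\theta')
\prod_{i\in S}k\,(\theta_i'-\bar\theta_i')\,\frac{\varphi(\zeta_i')}{q_{M_i'}(\zeta_i')} .
\]
Step 3 shows that $V$ is integrable, so Proposition~\ref{prop:rep} gives
\begin{equation}\label{eq:V}
u(0,x_0)=\mathbf E[V\,u(t_N,x_N')].
\end{equation}
The event $\{S=\emptyset\}$ contributes the law of $(t_N,x_N)$ under $\Q$. For $i\in S$ let
$Q_i=Q_{M_i'}(\zeta_i')$, and let $\cQ=\sum_{i\in S}Q_i$.

\medskip\noindent\emph{2. The path $x$.}
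For $i\in S$ let $D_i=\sqrt{s_i}\,\sigma_i'(Z_i'-\Xi_i)$. Since $\zeta_i'-\xi_i=B^{j_i}\zeta_i'$,
we have $|D_i|\le L\sqrt{s_iQ_i}$. Define
\[
D(t)=\sum_{i\in S}D_i\Big(1-\frac{2(t-t_{i+1})}{\tau_{i+1}}\Big)^+\1_{t\ge t_{i+1}},
\qquad x_i=x_i'-D(t_i),
\]
and let $\dot D$ be the derivative of $D$ between its jumps. Then $x$ is the Euler path driven by
$\zeta_i=(I+F_i)\xi_i+f_i$, where
\[
F_i=\begin{pmatrix}\sigma_i^{-1}\sigma_i'-I&0\\0&0\end{pmatrix},\qquad
f_i=\Big(\sigma_i^{-1}\Big[\sqrt{s_i}\,(b_i'-b_i)-\frac1{\sqrt{s_i}}\int_{t_i}^{t_{i+1}}\dot D\,dt\Big],\,0\Big).
\]
Both are predictable and $I+F_i$ is invertible. Given the mesh, $S$ and the labels, the map
$\xi\mapsto\zeta$ is therefore a bijection, which can be computed step by step in either
direction with two queries per step. The density of $\zeta$ with respect to the standard Gaussian
law is
\[
J=\prod_iJ_i,\qquad J_i=\frac{\varphi(\xi_i)}{\varphi(\zeta_i)\,|\det(I+F_i)|}.
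\]

Let $T_i=\sum_{l<i}\sqrt{s_l}\,\sigma_l'\Xi_l$. The three quantities
\begin{equation}\label{eq:three}
\log J_i,\qquad M_i(\zeta_i)-M_i'(\xi_i),\qquad T_i\cdot\sigma_i'\Xi_i
\end{equation}
are polynomials of degree at most two in $\xi_i$, with predictable coefficients. Let $\cE_i$ be
the sum of their gauges at $\xi_i$, plus $1+(|\xi_i|^2-8d)^+$. Put $\cE=\sum_i\cE_i$.

\medskip\noindent\emph{3. Paths on which $\cE+\cQ$ is large.}
Let $\tilde q_i$ be the mixture that gives mass $0.95$ to $\varphi$, and shares the rest equally
between $\varphi_{2I}$ and the densities $q_P$ of the three polynomials \eqref{eq:three}. We have
$\varphi_{2I}(\xi)\ge e^{(|\xi|^2-8d)/4}\varphi(\xi)$. With Lemma~\ref{lem:gauss}, this gives absolute
constants $c'>0$ and $\varepsilon\in(0,\frac1{20}]$ such that
\[
\tilde q_i(\xi_i)/\varphi(\xi_i)\ge0.95+c'e^{\cE_i/64}\ge e^{\varepsilon\cE_i}/1.1 .
\]
Set $K=14/\varepsilon$ and $G=\{\cE+\cQ\le Kk\}$. Let $\tilde{\mathbf P}$ be obtained from
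$\mathbf P$ by raising the probability of a switch to $3/4$ and drawing $\xi_i$ from $\tilde q_i$.
It can be simulated at cost $Cn$, and
\begin{equation}\label{eq:tilt}
d\mathbf P/d\tilde{\mathbf P}\le3^n(2/3)^N1.1^Ne^{-\varepsilon\cE}.
\end{equation}

We now bound $V$. Let $\nu_i=|v_i'|^2+\|A_i'\|$. We have $|\zeta_{i-1}'|\le2|\xi_{i-1}|$ and
$kh_i^{1+\alpha}\le\log^{-6}k$, so \eqref{eq:size} gives
\begin{equation}\label{eq:nu}
\nu_i\le Ch_i^\alpha\log k\,(1+\cE_{i-1}/k)\le k^{-\alpha/2}(1+\cE_{i-1}/k).
\end{equation}
Suppose $V\ne0$ and $i\in S$. Then $\frac18<|\theta_i'|\le\sqrt{\nu_iQ_i}+\nu_iQ_i$, and hence
\begin{equation}\label{eq:gain}
\nu_iQ_i\ge c .
\end{equation}
By Lemma~\ref{lem:gauss},
\[
4k\,|\theta_i'-\bar\theta_i'|\,\frac{\varphi(\zeta_i')}{q_{M_i'}(\zeta_i')}
\le C(k+\cE_{i-1})\,e^{-Q_i/20}.
\]
If $\cE_{i-1}\le Kk$, then $Q_i\ge ck^{\alpha/2}$ and the right side is at most $e^{-Q_i/40}$.
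Otherwise it is at most $e^{-Q_i/40+\varepsilon\cE_{i-1}/2}$. With \eqref{eq:cube} we obtain
\begin{equation}\label{eq:Vbound}
|V|\le(1-1/k)^{-N}\,\Phi(\bar\theta')\,\exp\big(-\cQ/40+\1_{G^c}\,\varepsilon\cE/2\big).
\end{equation}
Together with \eqref{eq:tilt} and \eqref{eq:cube}, this gives
\begin{equation}\label{eq:bad}
|V|\,\frac{d\mathbf P}{d\tilde{\mathbf P}}\le4^ne^{-\varepsilon(\cE+\cQ)/2},
\qquad\text{which is at most }4^ke^{-7k}\le e^{-5k}\text{ on }G^c .
\end{equation}

\medskip\noindent\emph{4. The endpoints on $G$.}
By the definition of $\cE_i$,
\[
|T_{i+1}|^2-|T_i|^2\le2L|T_i|\sqrt{s_i\cE_i}+L^2s_i(8d+\cE_i).
\]
Summing and using $\sum s_i\le1$ gives $\max_i|T_i|\le C\sqrt k$ on $G$. Moreover
$\sum|D_i|\le L\sqrt{\cQ}$ and $x_N'-x_0=\sum b_i's_i+T_N+\sum D_i$. So there is a constant $C_1$ with
\begin{equation}\label{eq:ball}
|x_N'-x_0|\le C_1\sqrt k\quad\text{on }G .
\end{equation}
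In the rest of this step and in Step 5 we work on $G\cap\{S\ne\emptyset,\,V\ne0\}$. By
\eqref{eq:nu} and \eqref{eq:gain}, each $i\in S$ satisfies
\begin{equation}\label{eq:gain2}
Q_i\,h_i^\alpha\log k\ge c,\qquad Q_i\ge ck^{\alpha/2}.
\end{equation}
Since $Q_i\le Kk$, this forces $\tau_{i+1}\ge h_i\ge k^{-2/\alpha}\ge2\tau_N$. Every term of $D$
has thus vanished by time $t_N$, so $x_N=x_N'$.

\medskip\noindent\emph{5. Comparison of the two paths.}
Put $\rho=\cQ/(k\log^2k)$, so that $k^{-2}\le\rho\le K/\log^2k$. By \eqref{eq:gain2} and the
choice (c) of the steps,
\[
\sum_{i\in S}\frac{|D_i|}{\sqrt{\tau_{i+1}}}
\le C\sum_{i\in S}Q_i\Big(\frac{h_i^{1+\alpha}\log k}{\tau_i}\Big)^{1/2}\le C\rho\sqrt k .
\]
This inequality is the origin of the exponent $1/(1+\alpha)$. It shows that $\sup|D|$ and
$\|\dot D\|_{L^2}$ are at most $C\rho\sqrt k$, whence
\begin{equation}\label{eq:Ff}
\|F_i\|\le C\rho,\qquad\sum_i|f_i|^2\le Ck\rho^2 .
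\end{equation}
It follows that $\Lambda_i,\Lambda_i'\le C$. By \eqref{eq:small}, the coefficients of $M_i$ and
$M_i'$ have norm at most one.

We claim that the coefficients $(c_0,v,A)$ of the first two polynomials in \eqref{eq:three} satisfy
\begin{equation}\label{eq:coef}
|c_0|\le C(\rho+|f_i|+|f_i|^2),\qquad
|v|\le C(\rho+|f_i|+\sqrt{ks_i}\,\rho\log k),\qquad
\|A\|\le C\rho\log k .
\end{equation}
Drop the index of $F_i,f_i,\xi_i$. First,
\[
\log J_i=\tfrac12(F+F^\top+F^\top F):H(\xi)+f\cdot(I+F)\xi+\tfrac12|f|^2
+\big[\tr F+\tfrac12\|F\|^2-\log\det(I+F)\big],
\]
and the bracket is $O(\|F\|^2)$. Next,
\[
M_i(\zeta_i)-M_i(\xi)=v_i\cdot(F\xi+f)+2f\cdot A_i(I+F)\xi+f\cdot A_if
+\xi\cdot(F^\top A_i+A_iF+F^\top A_iF)\xi,
\]
and the last matrix has norm and trace $O(\rho)$. It remains to consider $M_i(\xi)-M_i'(\xi)$.
Replacing $\sigma_i^{-1}$ by $(\sigma_i')^{-1}$ changes the coefficients by $O(\rho)$. The
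increments $k^{-1/2}(b_i-b_{i-1})$ and $a_i-a_{i-1}$ differ from their primed versions by at most
$C\min(\rho,s_{i-1}^\alpha)$, by \eqref{eq:class} and \eqref{eq:incr}. Finally,
\[
\lambda_i\min(\rho,s_{i-1}^\alpha)\le C\log k\;\rho^{1-\kappa/\alpha}\le C\rho\log k,
\]
because $\kappa/\alpha=1/\log k$ and $\rho\ge k^{-2}$. This proves \eqref{eq:coef}.

We have $\cE_i\ge1$, $\cE\le Kk$ and $\sum s_i\le1$. So \eqref{eq:gauge}, \eqref{eq:Ff},
\eqref{eq:coef} and the Cauchy--Schwarz inequality give
\[
|\log J|+\sum_{i\notin S}|\theta_i-\theta_i'|\le Ck\rho\log k=C\cQ/\log k .
\]
For $i\in S$ we use $|\bar\theta_i-\bar\theta_i'|\le\frac14$, and $|S|\le\cQ/\log k$ by
\eqref{eq:gain2}. Since $|\partial_i\log\Phi|\le4$ on the cube, we get
$J\Phi(\bar\theta')/\Phi(\bar\theta)\le e^{C\cQ/\log k}$. As $N\le\cE\le Kk$ and
$\cQ\ge ck^{\alpha/2}$, the bound \eqref{eq:Vbound} yields
\begin{equation}\label{eq:good}
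\frac{|V|\,J}{\Phi(\bar\theta)}\le\exp\Big(2K-\frac{\cQ}{40}+\frac{C\cQ}{\log k}\Big)\le\frac14 .
\end{equation}

\medskip\noindent\emph{6. The two samplers.}
For $\mu^\circ$, draw the mesh and $\zeta$ under $\Q$, then $S$ and the labels. Recover $\xi$ and
$x'$ as in Step 2. Return $(t_N,x_N)$ with the weight
\[
\1_{|x_N-x_0|\le C_1\sqrt k}+\1_{G\cap\{S\ne\emptyset\}}\frac{VJ}{\Phi(\bar\theta)} .
\]
If the second term is nonzero, then the first equals one by Step 4. So the weight lies in
$[0,\frac54]$ by \eqref{eq:good}, and it vanishes outside the ball. By the change of variables of
Step 2, the second term reproduces the part of \eqref{eq:V} on $G\cap\{S\ne\emptyset\}$.

The part of \eqref{eq:V} not yet accounted for comes from the event
\[
(G^c\cap\{S\ne\emptyset\})\cup\{S=\emptyset,\ |x_N'-x_0|>C_1\sqrt k\},
\]
and it defines $\mu^\bullet$. This event is contained in $G^c$ by \eqref{eq:ball}. Simulating
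$\tilde{\mathbf P}$ and using \eqref{eq:bad} gives the second sampler.
\end{proof}

\section{The exact sampler}

We use the following theorem of Huber \cite{Huber}. Let $M>1$ and $\epsilon\in(0,1)$. From
independent coins of unknown bias $\pi$ with $M\pi\le1-\epsilon$, one can produce a coin of bias
$M\pi$ using at most $9.5M/\epsilon$ flips on average. It has two consequences.
\begin{enumerate}
\item[(F1)] An estimator with values in $[-B,B]$ and mean $r\ge r_0>0$ can be turned into one
with values in $\{0,B\}$ and the same mean, using at most $19B/r_0$ calls on average. To do so,
double a coin of bias $(1-r/B)/2$ and take the complement.
\item[(F2)] Let $B>1$. A sampler with weights in $[0,B]$ for a measure of mass at most
$1-\epsilon$ can be turned into one with weights in $\{0,1\}$, using at most $11B/\epsilon$ calls on
average. Declare a call successful with probability $\W/B$, and multiply the bias of this coin by
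$B$. On heads, return the point of the first success in a fresh sequence of calls. This last stage
uses at most $B$ calls on average.
\end{enumerate}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Let $(b,\sigma)\in\cC_d$ and $P(z)=p(0,0;1,z)$. Let $k=md$ be large, where $m$ is an integer.

\medskip\noindent\emph{1. Decomposition of $P$.}
For $0\le l<m$ the rescaled coefficients
\begin{equation}\label{eq:rescale}
\frac1{\sqrt m}\,b\Big(\frac{l+t}m,\frac x{\sqrt m}\Big),\qquad
\sigma\Big(\frac{l+t}m,\frac x{\sqrt m}\Big)
\end{equation}
belong to $\cC_d(k)$. Proposition~\ref{prop:main} and Lemma~\ref{lem:last} split their transition
kernel into $\mu^\circ p^\circ$ and $\mu^\circ p^\bullet+\mu^\bullet p$. Scaling back, the kernel of
$X$ on $[\frac lm,\frac{l+1}m]$ is $P_l=P_l^\circ+P_l^\bullet$, where:
\begin{itemize}
\item $P_l^\circ\ge0$ has jumps of size at most $C\sqrt d$, a sampler with weights in $[0,\frac32]$
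and a pointwise estimator bounded by $k^{Cd}$;
\item $P_l^\bullet$ has a sampler with weights bounded by $4e^{-5k}$ and a pointwise estimator
bounded by $k^{Cd}e^{-5k}$.
\end{itemize}
Let $P^\circ$ be the density of $P_0^\circ\cdots P_{m-1}^\circ$ started at $0$. Then
$P^\bullet=P-P^\circ$ is the density of
$\sum_lP_0^\circ\cdots P_{l-1}^\circ P_l^\bullet P_{l+1}\cdots P_{m-1}$. Use samplers for all factors
but the last, and a pointwise estimator for the last. For almost every $z$ this gives pointwise
estimators of cost $Cmn$, bounded by
\begin{equation}\label{eq:pointwise}
2^kk^{Cd}\ \text{ for }P^\circ,\qquad k^{Cd}e^{-4k}\ \text{ for }P^\bullet .
\end{equation}

\medskip\noindent\emph{2. A sampler for $P^\circ$ with small weights far from the origin.}
The function $U(x)=\exp\sqrt{1+|x|^2/d}$ satisfies $\mathcal LU\le CU$, so $P_lU\le e^{C/m}U$. It
varies by a bounded factor over a jump of $P_l^\circ$. Writing $P_l^\circ=P_l-P_l^\bullet$ on the
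ball of possible jumps, we get
\[
P_l^\circ U\le(e^{C/m}+Ce^{-5k})U\le e^{C_2/m}U .
\]
Hence the kernel $e^{-(C_2+1)/m}P_l^\circ(x,dz)U(z)/U(x)$ has mass at most $1-\frac1{2m}$, and it has
a sampler with weights in $[0,C]$. Apply (F2) to these $m$ kernels and run them in turn. The factors
$U$ telescope, and we obtain a sampler for $P^\circ$ of cost $Cm^2n$ such that
\begin{equation}\label{eq:decay}
0\le\W\le Ce^{-|Y|/\sqrt d}.
\end{equation}

\medskip\noindent\emph{3. A lower bound on $P$.}
Suppose that $k\ge Cd\log k$ with $C$ large, and that $|z|^2\le k$. We show that
\begin{equation}\label{eq:lowerP}
P(z)\ge k^{-Cd}e^{-C|z|^2}.
\end{equation}
On $[0,t_*]$, replace the drift by $(z-X_t)/(1-t)$. Under the new law,
\[
X_t-z=(1-t)\Big(-z+\int_0^t\frac{\sigma\,dW_s}{1-s}\Big),\qquad
\E|X_t-z|^2\le(1-t)^2|z|^2+L^2d(1-t).
\]
So the event $A=\{|X_{t_*}-z|^2\le2(1+L^2)d\tau_*\}$ has probability at least $\frac12$. By Girsanov's
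theorem, the relative entropy $\mathcal H$ of the new law with respect to the original one is at most
$C(|z|^2+d\log k)$. Under the original law, $A$ therefore has probability at least
$\frac14e^{-2\mathcal H}$. On $A$, Lemma~\ref{lem:last} gives
\[
p(t_*,X_{t_*};1,z)\ge\tau_*^{-d/2}e^{-Cd}-k^{Cd}e^{-5k}\ge1,
\]
and \eqref{eq:lowerP} follows.

\medskip\noindent\emph{4. Rejection.}
Partition $\R^d$ into $R_0=\{|z|\le\sqrt d\}$ and $R_j=\{2^{j-1}\sqrt d<|z|\le2^j\sqrt d\}$, $j\ge1$.
On $R_j$ we use Steps 1 to 3 with $m=m_j=C_34^j\lceil\log d\rceil$, and we write $k_j,n_j$ for the
corresponding values of $k,n$. Choose the integer $C_3$ so large that, for every $j$ and $k=k_j$:
\begin{itemize}
\item the factors $k^{Cd}$ in \eqref{eq:pointwise}, and the volume of the cube circumscribed about
$R_j$, are at most $e^{k/20}$;
\item Step 3 applies and gives $P\ge e^{-k/10}$ on $R_j$.
\end{itemize}
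On $R_j$ write
\[
P=(1-e^{-2k})P^\circ+r,\qquad
r=e^{-2k}P^\circ+P^\bullet=e^{-2k}P+(1-e^{-2k})P^\bullet .
\]
By \eqref{eq:decay}, the restriction of $(1-e^{-2k})P^\circ$ to $R_j$ has a sampler with weights in
$[0,Ce^{-2^{j-1}}]$ and cost $Cm_j^2n_j$.

The first expression for $r$ and \eqref{eq:pointwise} give a pointwise estimator of $r$ bounded by
$e^{-1.2k}$. The second expression gives $r\ge\frac12e^{-2.1k}$ on $R_j$. Draw $z$ uniformly in the
cube and, if $z\in R_j$, apply (F1). This gives a sampler for $r\1_{R_j}$ with weights in
$[0,e^{-1.15k_j}]$ and cost $Ce^{0.9k_j}m_jn_j$.

We have now written $P$ as a countable sum of positive measures. They have samplers with weights in
$[0,B_\iota]$ and costs $c_\iota$, where
\[
\sum_\iota B_\iota\le C_4,\qquad
\sum_\iota B_\iota c_\iota\le Cm_0^2n_0\le C\,d^{1/(1+\alpha)}\log^9d .
\]
Here we used $m_j^2n_j\le C^{j+1}m_0^2n_0$. A trial selects $\iota$ with probability $B_\iota/C_4$, and
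fails with the remaining probability. It then runs the corresponding sampler and accepts its point with
probability $\W/B_\iota$. The accepted point has sub-density $P/C_4$. Repeating the trial until it
succeeds gives an exact sample, at expected cost at most $\sum_\iota B_\iota c_\iota$.
\end{proof}

\section{Lower bounds}

Fix a nonzero smooth function $\chi$ with compact support in $(0,1)$, such that $0\le\chi\le\frac12$
and $|\chi'|\le1$. For $\epsilon_1,\dots,\epsilon_m\in\{-1,0,1\}$, the function
\begin{equation}\label{eq:bump}
f(t)=m^{-\alpha}\sum_{j=1}^m\epsilon_j\,\chi(mt-j+1)
\end{equation}
satisfies $|f(t)-f(s)|\le m^{-\alpha}\min(1,m|t-s|)\le|t-s|^\alpha$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}]
As in the necessary condition for Bernoulli factories \cite{KO}, we use the fact that a finite run
must be valid for every input consistent with it. Let $m$ be even and let $S\subset\{1,\dots,m\}$ have
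$m/2$ elements. Take $\epsilon_j=\1_{j\in S}$, so that $\int f=c\,m^{-\alpha}$. For a unit vector $v$,
consider either of the two families in $\cC_d$ given by
\[
(b,\sigma)=(-\sqrt d\,f(t)\,v,\ I),\qquad (b,\sigma)=(0,\ I-f(t)\,vv^\top).
\]
In the first, $X_1$ is a standard Gaussian vector shifted by $-\sqrt d\,v\int f$. In the second it is
centered Gaussian with covariance $I-\vartheta vv^\top$, where $\int f\le\vartheta\le\frac34$. In both
cases its density $P_{S,v}$ satisfies
\begin{equation}\label{eq:hidden}
P_{S,v}(z)\le2\exp(-c\,d\,m^{-\alpha})\,\varphi(z)\qquad\text{if }v\cdot z\ge\sqrt d/2 .
\end{equation}

Run an exact sampler on $(b,\sigma)=(0,I)$. Let $\nu(dz)$ be the probability that it makes at most
$m/2$ queries and returns a point of $dz$. Such a run avoids the time intervals
$(\frac{j-1}m,\frac jm)$, $j\in S$, for some $S$. With the same seed, the run on the coefficients
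indexed by $(S,v)$ is identical. Hence $\nu(dz)\le\sum_SP_{S,v}(z)\,dz$ for every $v$.

Countably many of the half-spaces in \eqref{eq:hidden} cover $\{|z|>\sqrt d/2\}$, and
$\nu(dz)\le\varphi(z)\,dz$ everywhere. Therefore
\[
\nu(\R^d)\le2^{m+1}\exp(-c\,d\,m^{-\alpha})+\int_{|z|\le\sqrt d/2}\varphi(z)\,dz .
\]
Take $m\sim c'd^{1/(1+\alpha)}$ with $c'$ small. The right side tends to zero as $d\to\infty$, so the
cost is at least $m/4$ for large $d$.
\end{proof}

\begin{rem}
Exactness has a polynomial price for autonomous equations too. Let $\delta=\sqrt d/(2m)$,
$f(y)=\delta\sum_{j\in S}\chi(y/\delta-j+1)$, $b(x)=-f(v\cdot x)v$ and $\sigma=I$. The formulas of
Girsanov and It\^o give $P_{S,v}(z)\le\exp(\frac12-\int_0^{v\cdot z}f)\,\varphi(z)$. This implies
\eqref{eq:hidden} with $1$ in place of $\alpha$. The same proof, with slabs in place of time intervals,
gives the lower bound $c\sqrt d$. So the exponent for the autonomous part of $\cC_d$ lies between $1/2$
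and $2/3$. We leave its value open.
\end{rem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:unbiased}]
We use Bakhvalov's method \cite{Bakhvalov}. Take $m=\lceil d^{1/(1+2\alpha)}\rceil$ and independent
uniform signs $\epsilon_j$ in \eqref{eq:bump}. Let $b=\sqrt d\,f(t)\,v$ for a fixed unit vector $v$, and
$\sigma=I$. Then
\[
\E[\sin(v\cdot X_1)\mid\epsilon]=e^{-1/2}\sin\Big(\frac{c_d}{\sqrt m}\sum_j\epsilon_j\Big),
\qquad c_d\to\int\chi .
\]
A query reveals at most one sign. Given the seed and the answers, the unrevealed signs remain
independent and uniform. If there are at least $m/2$ of them, let $\xi$ be their contribution to the
argument of the sine. It is symmetric, so for every $y$
\[
\operatorname{Var}\sin(y+\xi)\ge\min(\operatorname{Var}\sin\xi,\operatorname{Var}\cos\xi)\ge c
\]
for large $d$, by the central limit theorem. An algorithm of cost at most $m/4$ is in this situation with
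probability at least $\frac12$. Its mean square error is thus at least a constant $c_1>0$ for some
choice of signs. On the other hand, the average of $\lceil3/c_1\rceil$ independent copies of
$\W\sin(v\cdot Y)$ has mean square error less than $c_1$. So the cost of one copy is at least $cm$.
\end{proof}

\section{Appendix: Technicalities related to the proof of Lemma~\ref{lem:last}}

We randomize Levi's series as in \cite{BK} and \cite[Section 3.1]{BJL}, keeping track of the dimension.
An \emph{edge} from $(r,y)$ to $(s,y')$ has duration $\delta=s-r$ and normalized displacement
$w=(y'-y)/\sqrt\delta$. To it we attach
\[
\Gamma=\varphi_{\delta a(s,y')}(y'-y),\qquad
\Theta=b(r,y)\cdot\nabla_y\Gamma+\tfrac12\big(a(r,y)-a(s,y')\big):\nabla_y^2\Gamma .
\]
A \emph{chain} of order $m\ge0$ is a sequence of edges from $(t,x)$ to $(1,z)$, of durations
$\delta_0,\dots,\delta_m$. Its \emph{value} is the product of $\Gamma$ on the first edge and $\Theta$ on
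the others. For bounded, H\"older and uniformly elliptic coefficients, $p(t,x;1,z)$ is the sum over $m$ of
the integral of this value over the intermediate times and points \cite[Chapter 1]{Friedman}.

We have $\|a(r,y)-a(s,y')\|\le C\delta^\alpha(1+|w|)$, $|\nabla\Gamma|\le C\delta^{-1/2}|w|\Gamma$ and
$\|\nabla^2\Gamma\|\le C\delta^{-1}(\sqrt d+|w|^2)\Gamma$. Hence
\begin{equation}\label{eq:Theta}
|\Theta|\le C\delta^{\alpha-1}(k+|w|^2)^{3/2}\,\Gamma .
\end{equation}
Let $a,a'$ be the values of the diffusion matrix at two points with times in $[t,1]$ and spatial distance
at most $\sqrt{2k^3\tau}$. Since $\tau^\alpha\le2k^{-10}$, we have $\|a-a'\|\le Ck^{-8}$, and so
\begin{equation}\label{eq:compare}
|\varphi_{\delta a}(y)/\varphi_{\delta a'}(y)-1|\le1/k\qquad\text{if }|y|^2\le2k^3\delta .
\end{equation}

Call an edge \emph{short} if $|w|\le k$, and \emph{long} otherwise. Call a chain \emph{good} if $m=0$ and
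$|z-x|^2\le2k^3\tau$, or if $1\le m\le k$ and all its edges are short. By the Cauchy--Schwarz inequality,
all the points of a good chain are within $\sqrt{2k^3\tau}$ of $x$. Let $p^\circ$ be the contribution of
the good chains and $p^\bullet$ that of the others.

In every estimator below, we draw $m$ with probability $2^{-m-1}$. We then draw $\delta_1,\dots,\delta_m$
independently with density $\alpha\delta^{\alpha-1}\tau^{-\alpha}$ on $(0,\tau)$, and set
$\delta_0=\tau-\sum_{i\ge1}\delta_i$. The draw contributes zero if $\delta_0\le0$. The expected number of
queries is bounded.

\subsection{The good chains}

The term $m=0$ is computed directly. In the ball it is $\gamma(z)$ up to a relative error $1/k$, by
\eqref{eq:compare}. If $m\ge1$ is drawn, take the intermediate points from the Brownian bridge from $x$ to
$z$ with covariance $a(t,x)$. Add the value of the chain divided by its sampling density, if the chain is
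good. By \eqref{eq:Theta} and \eqref{eq:compare}, this term is bounded by
$4(Ck^3\tau^\alpha)^m\gamma(z)\le\gamma(z)/k$. Drawing $z$ from $\gamma$ gives the sampler. This proves
the first assertion.

\subsection{The other chains}

For an edge, let $\psi=\frac12(\varphi_{\delta a}+\varphi_{2L^2\delta I})(y'-y)$, where $a$ is taken at
either one of its two ends. On a short edge, $\Gamma\le4\psi$ by \eqref{eq:compare}. On every edge,
$\Gamma\le C^de^{-|w|^2/(4L^2)}\psi$. With \eqref{eq:Theta} we obtain
\[
\Gamma\le4\psi,\qquad|\Theta|\le Ck^3\delta^{\alpha-1}\psi,
\]
and both bounds hold with an additional factor $e^{-6k}$ on a long edge.

For the sampler, draw all the points forward from $x$ with the densities $\psi$, taking $a$ at the initial
end of each edge. The importance weight is at most $8k^{-2m}$, times $e^{-6k}$ if some edge is long. A
chain that is not good has a long edge or has $m>k$. Its weight is therefore at most
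$8k^{-m}e^{-6k}\le e^{-5k}$.

For the pointwise estimator, select an edge of maximal duration, which is at least $\tau/(m+1)$. Draw the
points before it forward from $x$. Draw the points after it backward from $z$, taking $a$ at the terminal
end of each edge. The previous bound is multiplied by the supremum of $\psi$ on the selected edge, which is
at most $(C(m+1)/\tau)^{d/2}$. Since $(m+1)^dk^{-m}\le e\,d!$, the estimator is bounded by
$k^{Cd}e^{-5k}$. This proves the second assertion. \qed

\end{document}
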